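# The Complete Alphabet of Leakage Measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all real-valued measures of information leakage between finite random variables that satisfy data processing, additivity and adaptive composition. Up to scale, they are Shannon's mutual information and one two-parameter family. For orders above one, the worst case of this family over priors is the maximal $(\alpha,\beta)$-leakage of Gilani, Kurri, Kosut and Sankar. No continuity, functional form or adversary model is assumed. It follows that the Rényi capacities are the only prior-independent measures, that mutual information and max-information are the only symmetric ones, and that mutual information is the only continuous one. The proof also gives the optimal rate at which one noisy channel can exactly simulate another, using feedback and a vanishing rate of noiseless communication.

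## 1. Results

### 1.1 The axioms

A *pair* is the joint law $P$ of a secret $X$ and an observation $Y$ on finite alphabets, with letters of probability zero deleted. We write $\pi$ and $q$ for its marginals, $W$ for the channel from $X$ to $Y$, and $W_x$ for the rows of $W$. The $n$-fold product is $P^n$. The pair with $X=Y$ uniform on $\{0,1\}$ is called $\mathsf{bit}$. Logarithms are natural.

We call $P'$ a *degradation* of $P$, written $P'\preceq P$, if there is a Markov chain $U-X-Y-Z$ with $(X,Y)\sim P$ and $(U,Z)\sim P'$.

Let $L(P)=L(X;Y)$ be a real-valued function of pairs. The axioms are:

- **(A1) Data processing.** If $P'\preceq P$, then $L(P')\le L(P)$.
- **(A2) Additivity.** $L(P\otimes P')=L(P)+L(P')$.
- **(A3) Adaptive composition.** $L(X;YZ)\le L(X;Y)+\max_y L(X;Z\mid Y=y)$.

The last term is $L$ of the conditional law of $(X,Z)$. Axiom (A3) says that leakage budgets can be added when later releases depend on earlier ones. Given (A1), it implies a weaker form:

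- **(A3′)** If the law of $(X,Z)$ given $Y=y$ is a degradation of one fixed pair $R$ for every $y$, then $L(X;YZ)\le L(X;Y)+L(R)$.

### 1.2 The family

For a probability vector $w$ and a positive vector $r$, let
$$D_\alpha(w\|r)=\frac1{\alpha-1}\log\sum_{y:\,w(y)>0}w(y)^\alpha r(y)^{1-\alpha},$$
extended by limits to $\alpha=1,\infty$. For $\theta=(\alpha,\tau)$ in the compact rectangle $\Theta=[0,\infty]\times[0,1]$, define
$$\Lambda_{\alpha,\tau}(P)=\inf_Q\max_x D_\alpha\big(W_x\,\big\|\,Q^\tau q^{1-\tau}\big),\tag{1}$$
where $Q$ ranges over strictly positive laws on the alphabet of $Y$.

For $\alpha\notin\{0,1,\infty\}$, put $\beta=\alpha/(1+\tau(\alpha-1))$. Lemma 5 shows that
$$\Lambda_{\alpha,\tau}(P)=\max_p\ \frac{\alpha}{(\alpha-1)\beta}\log\sum_y q(y)^{1-\beta}\Big(\sum_x p(x)W_x(y)^\alpha\Big)^{\beta/\alpha}.\tag{2}$$
For $\alpha>1$, the supremum of (2) over priors $\pi$ is the maximal $(\alpha,\beta)$-leakage of [1], with $1\le\beta\le\alpha$. The measures of [1] with $\beta>\alpha$ are multiples of those with equal parameters. The table lists special cases.

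| $(\alpha,\tau)$ | $\Lambda_{\alpha,\tau}$ | Supremum over priors |
|---|---|---|
| $(\alpha,1)$ | Rényi capacity $C_\alpha(W)$, which is maximal $\alpha$-leakage for $\alpha>1$ | the same |
| $(\infty,1)$ | maximal leakage | the same |
| $(\alpha,0)$, $\alpha>1$ | $\max_xD_\alpha(W_x\Vert q)$ | local Rényi differential privacy |
| $(\infty,0)$ | max-information $I_{\max}=\log\max_{x,y}\frac{P(x,y)}{\pi(x)q(y)}$ | local differential privacy |

### 1.3 Main theorems

Let $I$ denote Shannon's mutual information.

**Theorem 1.** $L$ satisfies (A1), (A2) and (A3) if and only if $L=cI$ or $L=c\Lambda_\theta$ for some $c\ge0$ and $\theta\in\Theta$.

**Theorem 2.** $L$ satisfies (A1), (A2) and (A3′) if and only if
$$L=cI+\int_\Theta\Lambda_\theta\,d\mu(\theta)$$
for a constant $c\ge0$ and a finite positive Borel measure $\mu$. Both $c$ and $\mu$ are unique.

**Corollary 3.** Let $L$ satisfy (A1), (A2) and (A3′).

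1. If $L$ depends on the prior only through its support, it is a mixture of Rényi capacities. Under (A3), it is a multiple of a single $C_\alpha$.
2. If $L(X;Y)=L(Y;X)$ always, then $L=cI+c'I_{\max}$. Under (A3), $cc'=0$.
3. If $L$ is continuous on the closed simplex of joint laws on each fixed alphabet, then $L=cI$.

The main construction also gives a coding theorem. Say that $W$ *simulates $W'$ at rate $r$* if the following holds for every $\varepsilon>0$ and all large $N$. Using $W$ $N$ times with feedback, together with shared randomness and at most $\varepsilon N$ noiseless bits, one can reproduce $\lfloor rN\rfloor$ independent uses of $W'$ exactly, for every input.

**Theorem 4.** If the rows of $W'$ are not all equal, the supremum of such rates is
$$\inf\big\{C_\alpha(W)/C_\alpha(W'):\ \alpha\in[0,\infty],\ C_\alpha(W')>0\big\}.$$

**Scope.** No axiom in Theorem 1 can be dropped. The entropy $H(Y)$ violates only (A1), and $\sqrt I$ violates only (A2). Sibson's information of order 2 violates only (A3), by Corollary 3.

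A measure with values in $[0,\infty]$ is covered whenever $L(\mathsf{bit})<\infty$, since the proof of Lemma 7 then makes it finite everywhere. We do not classify measures that are infinite on $\mathsf{bit}$. Local differential privacy appears here as the worst case over priors of a finite measure.

### 1.4 Previous work

Issa, Wagner and Kamath [3] treated data processing and additivity as axioms for leakage and proved a one-sided chain rule for maximal leakage. Maximal $\alpha$-leakage [4] and maximal $(\alpha,\beta)$-leakage [1, 2] enlarged the list of examples. The parameter $\tau$ is from [1], and [2] proves a composition theorem. Expression (2) with $p$ fixed at $\pi$ is studied in [5]. These papers verify properties of particular measures. Theorem 1 supplies a converse.

Alvim et al. [6] characterize $g$-leakage through axioms on prior and posterior vulnerability, including continuity and an averaging rule. Complete classifications from monotonicity and additivity are known for divergences, by Mu, Pomatto, Strack and Tamuz [7], and for conditional entropies, by Rubboli, Haapasalo and Tomamichel [8]. The recent review [9] describes mutual information as "much less well understood axiomatically". To our knowledge, no classification like Theorem 1 or 2 was known, even for prior-independent measures. Our passage from a comparison theorem to an integral representation follows the strategy of [7].

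Theorem 4 was known when one of the channels is noiseless. A noiseless target gives $C_0(W)$, Shannon's formula for positive zero-error feedback capacity [10]. A noiseless resource gives the exact simulation cost $C_\infty(W')$ of Cubitt, Leung, Matthews and Winter [11]. For two noisy channels, approximate simulation with shared randomness is governed by the ratio of Shannon capacities [12]. See [13] for limited randomness, [14] for second-order asymptotics, and [15] for monotonicity of Rényi capacities under non-signalling simulation.

### 1.5 Outline

Section 2 studies the family $\Lambda_\theta$. Section 3 writes $L=\lambda+\Delta$, where $\lambda$ is the leakage that remains when the secret is almost always erased, and proves $\Delta=cI$. Section 4 constructs an exact simulation whenever $\Lambda_\theta(P)\ge\Lambda_\theta(P')$ for all $\theta$. Section 5 uses it to identify $\lambda$.

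## 2. Properties of the family

Let $\mathcal J$ be the set of joint laws supported within the support of $P$. Let $\mathcal J_p$ consist of those with $X$-marginal $p$. Write $pW$ for the joint law $p(x)W_x(y)$. With $D=D_1$, define
$$a(J)=D(J\|J_XW),\qquad \ell(J)=D(J\|J_X\times J_Y),\qquad v(J)=D(J\|J_X\times q).$$
Put $g=(a,\ell,v)$ and $h_\tau=\tau\ell+(1-\tau)v$. The coordinates of $g$ are continuous on $\mathcal J$ and convex on each $\mathcal J_p$. The function $a$ is convex on all of $\mathcal J$.

**Lemma 5.**

(i) With $\kappa=\alpha/|\alpha-1|$, and $\kappa=1$ at $\alpha=\infty$,
$$\Lambda_{\alpha,\tau}(P)=\begin{cases}\max_{J\in\mathcal J}\,[h_\tau(J)-\kappa a(J)],&\alpha>1,\\ \max_p h_\tau(pW),&\alpha=1,\\ \max_p\min_{J\in\mathcal J_p}[h_\tau(J)+\kappa a(J)],&\alpha<1.\end{cases}\tag{3}$$
The function $f_P(\theta)=\Lambda_\theta(P)$ is continuous on $\Theta$, and (2) holds.

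(ii) Every $\Lambda_\theta$ satisfies (A1), (A2) and (A3).

(iii) $f_{\mathsf{bit}}\equiv\log2$, and the functions $f_P$ separate the points of $\Theta$.

*Proof.* (i) Put $r_Q=Q^\tau q^{1-\tau}$. Then $h_\tau(J)=\inf_QD(J\|J_X\times r_Q)$. The standard variational formula [16] is
$$D_\alpha(w\|r)=\begin{cases}\max_{V\ll w}[D(V\|r)-\kappa D(V\|w)],&\alpha>1,\\ \min_{V\ll w}[D(V\|r)+\kappa D(V\|w)],&\alpha<1.\end{cases}$$
For $\alpha>1$, it turns (1) into $\inf_Q\max_J$ of
$$D(J\|J_X\times r_Q)-\kappa a(J)=\mathbb E_J\log\frac{W_X(Y)}{r_Q(Y)}-(\kappa-1)a(J).$$
This is convex in $Q$ and concave in $J$, so the minimax theorem gives (3). For $\alpha\le1$, apply minimax to $\sum_xp(x)D_\alpha(W_x\|r_Q)$, which is convex in $Q$, and then use the variational formula if $\alpha<1$.

The first and third expressions in (3) are Lipschitz in $(\kappa,\tau)$. By Pinsker's inequality, a small value of $a(J)$ forces $J$ to be close to $J_XW$. Both expressions therefore tend to the second as $\kappa\to\infty$, uniformly in $\tau$. This proves continuity.

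For (2), apply minimax to $\sum_{x,y}p(x)W_x(y)^\alpha r_Q(y)^{1-\alpha}$. It is linear in $p$, convex in $Q$ for $\alpha>1$, and concave in $Q$ for $\alpha<1$. Put $\gamma=\tau(1-\alpha)$. By Hölder's inequality, the relevant extremum of $\sum_yb(y)Q(y)^\gamma$ over $Q$ is $(\sum_yb(y)^{1/(1-\gamma)})^{1-\gamma}$. Since $1/(1-\gamma)=\beta/\alpha$, this gives (2), as in [1, Lemma 1].

(ii) Processing $X$ preserves $q$ and replaces rows by convex combinations of rows. This cannot increase (1), because $D_\alpha$ is quasi-convex in its first argument. If $Y$ is processed by a channel $K$, Hölder's inequality gives $r_QK\le(QK)^\tau(qK)^{1-\tau}$. Since $D_\alpha$ obeys data processing and decreases in its second argument, (A1) follows.

For (A3), take $Q(y,z)=Q(y)Q_y(z)$ in (1) and use
$$D_\alpha\big(w(y)w_y(z)\,\|\,r(y)r_y(z)\big)\le D_\alpha(w\|r)+\max_{y:\,w(y)>0}D_\alpha(w_y\|r_y).$$
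Product choices of $Q$ in (1) give subadditivity. Product choices of $p$ in (2) give superadditivity, which extends to $\alpha\in\{0,1,\infty\}$ by continuity.

(iii) The value on $\mathsf{bit}$ is immediate. If $X=Y$ has law $(s,1-s)$ with $s\le1/2$, then
$$0\le\Lambda_{\alpha,\tau}-(1-\tau)\log(1/s)\le\log2.\tag{4}$$
These pairs determine $\tau$.

Next, let $X$ be a fair bit, and let $Y$ be $X$ erased with probability $1/2$. The uniform $p$ is optimal in (2), and
$$\Lambda_{\alpha,\tau}=\frac1\rho\log\frac{1+2^\rho}2,\qquad \rho=\frac{\alpha-1}{1+\tau(\alpha-1)},\tag{5}$$
with limiting values where needed. This is strictly increasing in $\rho\in[-\infty,\infty]$, and $\rho$ is strictly increasing in $\alpha$ for fixed $\tau$. ∎

## 3. Splitting off Shannon's information

In this section $L$ satisfies (A1), (A2) and (A3′). Additivity gives $L=0$ on the pair of constants. By (A1), $L\ge0$, and $L$ vanishes on independent pairs.

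Let $E_\delta P$ be the pair obtained by keeping the secret with probability $\delta$ and otherwise replacing it by a new symbol $\bot$. The erasure is independent of $(X,Y)$. By (A1), $L(E_\delta P)$ is nondecreasing in $\delta$. Define
$$\lambda(P)=\lim_{\delta\downarrow0}L(E_\delta P),\qquad \Delta=L-\lambda\ge0.$$

**Lemma 6.** The function $\lambda$ satisfies (A1), (A2) and (A3′), and it satisfies (A3) if $L$ does. It also has the following property.

**(M)** If $P$ and $P'$ have the same $Y$-marginal, and every row of $P'$ is a convex combination of rows of $P$, then $\lambda(P')\le\lambda(P)$.

Moreover,
$$L(E_\delta(P^n))\le nL(E_\delta P).\tag{6}$$

*Proof.* Erasure preserves $\preceq$ and commutes with conditioning on the observation. So (A1), (A3′) and (A3) pass to $\lambda$. Additivity follows from
$$E_{\delta^2}(P\otimes P')\preceq E_\delta P\otimes E_\delta P'\preceq E_{2\delta}(P\otimes P').$$

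For (M), write $W'_u=\sum_xw_u(x)W_x$ and take $\delta=\min_x\pi(x)$. Map $x$ to $u$ with probability $\delta\pi'(u)w_u(x)/\pi(x)$, and otherwise to $\bot$. This shows $E_\delta P'\preceq P$. Two successive erasures are equivalent to one, so $\lambda(P')=\lambda(E_\delta P')\le\lambda(P)$.

For (6), reveal $Y_1,\dots,Y_n$ in turn. Given the earlier observations, the secret and $Y_i$ form a degradation of $E_\delta P$. Apply (A3′). ∎

The next lemma bounds the cost of a message none of whose values is too unlikely.

**Lemma 7.** Let $m\ge0$ be an integer. If $\Pr(Z=z\mid Y=y)\ge2^{-m}$ for all $y,z$, then
$$L(X;YZ)\le L(X;Y)+(2m+1)L(\mathsf{bit}).$$

*Proof.* Split some values of $Z$ into two equally likely values, so that $Z$ takes $2^j\le2^m$ values. All conditional probabilities $r_y(z)$ are now at least $1/M$, where $M=2^{m+1}$. Given $(X,Y,Z)$, let $Z'$ equal "?" with probability $1/(Mr_Y(Z))$, and equal $Z$ otherwise.

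Given $Y=y$, the pair $(Z,Z')$ is a degradation of $\mathsf{bit}^{m+1}$. To see this, take a uniform variable with $M$ cells and assign $\lfloor Mr_y(z)\rfloor$ cells to each $z$. On a cell assigned to $z$, set $Z=z$, and set $Z'=z$ with probability $(Mr_y(z)-1)/\lfloor Mr_y(z)\rfloor$. On unassigned cells, draw $Z$ from the remaining mass. In all other cases set $Z'={?}$.

Given $(Y,Z')$, the variable $Z$ is constant or uniform. So $(X,Z)$ is conditionally a degradation of $\mathsf{bit}^j$. Apply (A3′) twice and discard $Z'$. ∎

Although $L$ need not be continuous, $\Delta$ respects approximate simulation. This is the main step of the section.

**Lemma 8.** Suppose that, along a sequence $n\to\infty$, the pair $S_n$ has a degradation within total variation $o(1)$ of $P^n$. Then
$$\Delta(P)\le\liminf\Delta(S_n)/n.$$

*Proof.* Fix an integer $k\ge1$ and $\gamma>0$ with $\gamma':=(3k+1)\gamma\le1/2$. Put $T=P^n$.

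Include the processed observation of $S_n$ in its observation. This changes neither $L$ nor $\lambda$. Now use two maximal couplings: first correct the law of the processed secret, and then couple the observations given that secret. For large $n$ we obtain random variables and a function $d$ with
$$(A,B)\sim S_n,\qquad X-A-B,\qquad (X,Y)\sim T,\qquad \Pr(Y\ne d(B))\le\gamma^2.$$

*Step 1: make the error small given every observation.* Call $b$ bad if $\Pr(Y\ne d(B)\mid B=b)>\gamma$. The bad values have total probability at most $\gamma$. Generate from $B$ a bit $G$ that equals 1 on all bad values and has $\Pr(G=1)=\gamma$.

Define $\tilde B=(B^0,B^1)$ as follows. If $G=i$, put $B^i=B$ and draw $B^{1-i}$ afresh from the law of $B$ given $G=1-i$. Then $\tilde B$ is independent of $G$, the chain $X-A-\tilde B$ is Markov, and
$$\Pr(Y\ne d(B^0)\mid\tilde B)\le2\gamma\quad\text{always}.$$

Let $S$ be the law of $(A,\tilde B)$. Since $S\preceq S_n$, we have $L(S)\le L(S_n)$. Since $B$ is a function of $(\tilde B,G)$, axiom (A3′) for $\lambda$ gives $\lambda(S_n)\le\lambda(S)+\lambda(G;G)$. Thus
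$$\Delta(S)\le\Delta(S_n)+O_\gamma(1).\tag{7}$$
From now on write $B$ for $\tilde B$, and $d(B)$ for $d(B^0)$.

*Step 2: construct $T^k\otimes E_\gamma(S^k)$ exactly.* Take the following independent variables:

- copies $(X_j^1,Y_j^1,A_j,B_j)$ of $(X,Y,A,B)$, for $1\le j\le k$;
- pairs $(X_j^2,Y_j^2)$ and $(X_j^3,Y_j^3)$ of law $T$, for $1\le j\le k$;
- coins $\xi_0,\dots,\xi_k$, each equal to 1 with probability $\gamma$.

Bold letters denote $k$-tuples. Let $f$ be the least $j\ge0$ such that $\xi_j=1$, or such that $j\ge1$ and $Y_j^1\ne d(B_j)$. Put $f=k+1$ if there is none. Define
$$(X_j,Y_j)=\begin{cases}(X_j^2,Y_j^2),&j>f,\\(X_j^3,Y_j^3),&j\le f\text{ and }\xi_j=1,\\(X_j^1,Y_j^1),&j\le f\text{ and }\xi_j=0.\end{cases}$$
The choice of case depends only on the coins and on indices below $j$. Given the coins, these pairs are therefore independent with law $T$.

If $\xi_0=1$, put $(A^*,B^*)=(\mathbf A,\mathbf B)$. In this case $f=0$, so $(\mathbf X,\mathbf Y)$ is independent of $(\mathbf A,\mathbf B)$. If $\xi_0=0$, put $A^*=\bot$ and let $B^*$ be a fresh copy of $\mathbf B$. With $\Xi=(\mathbf X,A^*)$, we obtain
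$$\big(\Xi;(\mathbf Y,B^*)\big)\sim T^k\otimes E_\gamma(S^k).$$
Consequently,
$$L(\Xi;\mathbf Y,B^*)\ge knL(P)+k\lambda(S).\tag{8}$$

*Step 3: reveal the observation in three stages.* First reveal $B_1,\dots,B_k$ in turn. Condition on the coins and on all variables with index below $j$. The later secrets $X_{j+1},\dots,X_k$, together with $A_{j+1},\dots,A_k$ if $\xi_0=1$, are then independent of all variables with index $j$. So $\Xi$ is a function of $(X_j^1,A_j)$ and of variables independent of $(X_j^1,A_j,B_j)$.

It follows that, given $B_1,\dots,B_{j-1}$, we have $(A_j,B_j)\sim S$ and $\Xi-A_j-B_j$. By (A3′), this stage costs at most $kL(S)$.

Next reveal $\mathbf Y^2$. Put $H=\mathbf X^2$ if $f\le k$, and $H=\bot$ otherwise. Given $\mathbf B$, the chain $\Xi-H-\mathbf Y^2$ is Markov, and $(H,\mathbf Y^2)\sim E_s(T^k)$ with
$$s=\Pr(f\le k\mid\mathbf B)\le(k+1)\gamma+2k\gamma=\gamma'.$$
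By (A3′) and (6), this stage costs at most $knL(E_{\gamma'}P)$.

Finally reveal $f$, together with $Y_f$ if $1\le f\le k$. Given $(\mathbf B,\mathbf Y^2)$, the value $f=0$ has probability $\gamma$, and the value $f=k+1$ has probability at least $1/2$. The value $(j,y)$ occurs whenever $f\ge j$, $\xi_j=1$ and $Y_j^3=y$. Its probability is therefore at least $(\gamma/2)(\min q)^n$. By Lemma 7, this stage costs at most $Kn+O_\gamma(1)$, where $K$ depends only on $P$ and $L$.

The revealed variables determine $\mathbf Y$, because $Y_j=d(B_j)$ for $j<f$ and $Y_j=Y_j^2$ for $j>f$. They also suffice to generate $B^*$. Comparing with (8),
$$knL(P)+k\lambda(S)\le kL(S)+knL(E_{\gamma'}P)+Kn+O_\gamma(1).$$
Together with (7), this gives
$$\liminf\Delta(S_n)/n\ge L(P)-L(E_{\gamma'}P)-K/k.$$
Let $\gamma\to0$ and then $k\to\infty$. ∎

**Proposition 9.** $\Delta=cI$, where $c=\Delta(\mathsf{bit})/\log2$.

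*Proof.* We first note a general fact. Suppose $(A,B)\sim R$, and $M$ is uniform on $\{0,1\}^m$ and independent of $B$. Let $S$ be the mixture of the law of $(A;(B,M))$, with weight $1-\delta$, and $R\otimes\mathsf{bit}^m$, with weight $\delta>0$. Keep the two secret alphabets disjoint.

Revealing $B$ and then $M$ gives $L(S)\le L(R)+mL(\mathsf{bit})$. Property (M) gives $\lambda(S)\ge\lambda(R)+m\lambda(\mathsf{bit})$. So there are pairs $S$ arbitrarily close to the law of $(A;(B,M))$ with
$$\Delta(S)\le\Delta(R)+cm\log2.\tag{9}$$

*Upper bound.* Let $m=\lceil n(I(P)+\varepsilon)/\log2\rceil$. Let $B$ be a codebook of $2^m$ independent words of law $q^n$, and let $M$ be an independent uniform index. Put $Y^n=B(M)$, and generate $X^n$ from $Y^n$ through the channel $P_{X|Y}$. Then $(X^n,Y^n)\sim P^n$.

The soft covering lemma [18] states that the expected total variation between $\pi^n$ and the law of $X^n$ given $B$ tends to zero. A maximal coupling given $B$ yields $A\sim\pi^n$, independent of $B$, with $\Pr(A\ne X^n)\to0$.

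Thus $(A;(B,M))$ has a degradation within $o(1)$ of $P^n$, and $\Delta(R)=0$. Lemma 8 and (9) give $\Delta(P)\le c(I(P)+\varepsilon)$.

*Lower bound.* Since $\Delta\ge0$, we may assume $0<\varepsilon<H(X)$. Put
$$m=\lceil n(H(X|Y)+\varepsilon)/\log2\rceil,\qquad m'=\lfloor n(H(X)-\varepsilon)/\log2\rfloor.$$
With probability tending to one, $X^n$ lies in a set that depends on $Y^n$ and has size at most $e^{n(H(X|Y)+\varepsilon/2)}$. Round the conditional probabilities on this set to multiples of $2^{-m}$. This gives a function $\phi$ and a coupling in which $(X^n,Y^n)\sim P^n$, the index $M$ is uniform and independent of $Y^n$, and
$$\Pr(X^n\ne\phi(Y^n,M))\to0.$$

Since the rate $m'\log2/n$ stays below $H(X)$, there are functions $\psi$ with $\psi(X^n)$ within $o(1)$ of uniform on $\{0,1\}^{m'}$ [19]. Hence $(X^n;(Y^n,M))$ has a degradation within $o(1)$ of $\mathsf{bit}^{m'}$. Apply (9) with $R=P^n$, and Lemma 8 with target $\mathsf{bit}$. This gives
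$$c(H(X)-\varepsilon)\le\Delta(P)+c(H(X|Y)+\varepsilon).$$
Let $\varepsilon\to0$ in both bounds. ∎

## 4. Exact simulation

Primed symbols refer to a second pair $P'$. The protocol below also delivers an auxiliary message $u$. The cost of this message cancels in both of our applications.

**Proposition 10.** Suppose $\Lambda_\theta(P)\ge\Lambda_\theta(P')$ for all $\theta\in\Theta$, and let $\varepsilon>0$. For all large $k$, with $n=k^2$ and $m=\lceil6\varepsilon n\rceil$, there are a finite set $\mathcal U$ and a protocol of the following form.

The sender holds $(x',u)\in\mathcal X'^n\times\mathcal U$ and shares a finite random variable with the receiver. She uses $W$ $n$ times with feedback, and then sends one noiseless message from $\mathcal U\times\{0,1\}^m$. Both parties may randomize privately. The protocol has two properties.

(a) For every $(x',u)$, the receiver outputs $(Y',u)$, where $Y'$ has exactly the law $W'^n(\cdot\mid x')$.

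(b) Suppose the receiver is instead given channel outputs of law $q^n$ and a uniform message, independent of each other and of the shared variable. Then his output has exactly the law $q'^n\times\mathrm{Unif}(\mathcal U)$.

If the hypothesis holds only for $\tau=1$, there is a protocol satisfying (a).

*Proof.* All $o(\cdot)$ terms refer to $k\to\infty$ and are uniform in the inputs and laws involved. We use the standard estimates for types [17]. Inequalities between vectors are coordinatewise.

**Step 1: two consequences of the hypothesis.** Put $e=(-a,\ell-a,v-a)$. For $w=(w_0,w_1,w_2)\ge0$ with $w_1+w_2=1$, we have
$$w\cdot e=h_{w_1}-(1+w_0)a.$$
By the case $\alpha>1$ of (3), $\max_{\mathcal J}w\cdot e\ge w\cdot e'(J')$ for every $J'\in\mathcal J'$. This extends to all $w\ge0$ by scaling and continuity.

By separation, some point of $\operatorname{conv}e(\mathcal J)$ dominates $e'(J')$. In other words, there is $(a_0,\ell_0,v_0)\in\operatorname{conv}g(\mathcal J)$ with
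$$d:=a'(J')-a_0\ge0,\qquad \ell_0+d\ge\ell'(J'),\qquad v_0+d\ge v'(J').$$

Now replace $P$ by $P\otimes P_0$, where $P_0$ consists of two independent uniform variables on $N$ letters and $\log N\ge\max a'$. This leaves every $\Lambda_\theta$ unchanged. The outputs of the added channel are independent of its inputs, so they can be supplied by shared randomness. For every $d\in[0,\log N]$ there is a law with uniform marginals and mutual information $d$. Relative to $P_0$, it has $g=(d,d,d)$. After this replacement we therefore have:

**(U)** For each $J'\in\mathcal J'$, some $z\in\operatorname{conv}g(\mathcal J)$ satisfies $z\ge g'(J')$, with equality in the first coordinate.

The case $\alpha<1$ of (3) gives directly:

**(V)** For each input law $p'$ and each $w\ge0$, some $p$ satisfies $\min_{\mathcal J_p}w\cdot g\ge\min_{\mathcal J'_{p'}}w\cdot g'$.

If $w_1=w_2=0$, both sides in (V) are zero.

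**Step 2: how the channel is used.** Let $\mathcal U$ be the set of $k$-tuples $u=(\sigma_1,\dots,\sigma_k)$ of permutations of $k$ positions. For each $k$-type $p$, fix a word $x_p$ of that type.

Divide the $n$ channel uses into $k$ blocks of length $k$. In block $j$, the sender chooses a type $p_j$ and sends $\sigma_jx_{p_j}$. Through feedback she learns the joint type $J_j$ of that block. Call $t=(J_1,\dots,J_k)$ the *trace*, and put
$$\bar g(t)=(\bar a(t),\bar\ell(t),\bar v(t))=\frac1k\sum_jg(J_j).$$

Given $p_j$, the probability of a $k$-type $J\in\mathcal J_{p_j}$ does not depend on $\sigma_j$. It lies between $(k+1)^{-|\mathcal X||\mathcal Y|}e^{-ka(J)}$ and $e^{-ka(J)}$.

A *rule* chooses each $p_j$ as a function of $J_1,\dots,J_{j-1}$. Under any rule, every possible trace has probability $e^{-n\bar a(t)+o(n)}$. There are $e^{o(n)}$ traces in total.

Let $p'$ be the type of $x'$, and put
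$$\Gamma=g'(\mathcal J'_{p'})+[0,\infty)^3.$$
This set is closed and convex.

**Step 3: controlling the trace.** We claim that for each $J'\in\mathcal J'_{p'}$ there is a rule such that:

**(R1)** every possible trace satisfies $\operatorname{dist}(\bar g(t),\Gamma)=o(1)$;

**(R2)** some trace of probability at least $e^{-na'(J')-o(n)}$ satisfies $\bar g(t)\ge g'(J')-o(1)$.

Take $z$ from (U), and note that $z\in\Gamma$. Write $z$ as a convex combination of four points of $g(\mathcal J)$. Round the four laws to $k$-types in $\mathcal J$, and interleave these in the right proportions. This gives a planned trace $(J_1^*,\dots,J_k^*)$ with
$$\Big|\sum_{i\le j}g(J_i^*)-jz\Big|=o(k)\qquad\text{for all }j\le k.$$
The sender uses the planned input types as long as the observed joint types agree with the plan. The planned trace gives (R2), and it satisfies the bound in (R1).

After the first disagreement she uses Blackwell's approachability strategy [20]. Put $s_j=\sum_{i\le j}g(J_i)$ and $d_j=\operatorname{dist}(s_j,j\Gamma)$. At the first disagreement, $d_j=o(k)$.

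Let $s_j+w$ be the point of $j\Gamma$ nearest to $s_j$. Since $j\Gamma$ is closed under increasing coordinates, $w\ge0$. Let $z'$ minimize $w\cdot z'$ over $g'(\mathcal J'_{p'})$. The sender takes $p_{j+1}$ to be a nearest $k$-type to the law given by (V). The function $g(pV)$ is uniformly continuous in the input law $p$ and the channel $V\ll W$. So every possible outcome satisfies
$$w\cdot g(J_{j+1})\ge w\cdot z'-o(1)|w|.$$
By convexity, $s_j+w+z'\in(j+1)\Gamma$. Hence
$$d_{j+1}^2\le|w+z'-g(J_{j+1})|^2\le d_j^2+o(1)d_j+O(1).$$
Since $d_j=O(k)$, summing gives $d_k=o(k)$. This proves (R1).

**Step 4: matching traces to target types.** Let $\mathcal F$ be the set of $n$-types in $\mathcal J'_{p'}$. Let $\nu$ be the law of the joint type of $(x',Y')$ when $Y'\sim W'^n(\cdot\mid x')$. Then $\nu(F)=e^{-na'(F)+o(n)}$ for $F\in\mathcal F$. Say that $t$ *serves* $F$ if
$$\bar\ell(t)\ge\ell'(F)-3\varepsilon\quad\text{and}\quad\bar v(t)\ge v'(F)-3\varepsilon.$$

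By Pinsker's inequality and uniform continuity, we can fix $\eta>0$ and $\zeta\in(0,1)$, independent of $k$ and $p'$, such that for all $J'\in\mathcal J'_{p'}$:

- if $a'(J')\le\eta$, then $\ell'(J')$ and $v'(J')$ are within $\varepsilon$ of their values at $p'W'$;
- replacing $J'$ by $\hat J'=(1-\zeta)J'+\zeta p'W'$ changes $\ell'$ and $v'$ by at most $\varepsilon$.

By convexity, $a'(\hat J')\le(1-\zeta)a'(J')$.

The sender picks $F\in\mathcal F$ uniformly at random and follows the rule of Step 3 for $\hat F$. We claim that for large $k$ the resulting trace satisfies
$$\Pr(t\text{ serves some member of }\mathcal S)\ge\nu(\mathcal S)\qquad\text{for all }\mathcal S\subseteq\mathcal F.\tag{10}$$
We may assume that $\mathcal S$ is nonempty. Let $F_0$ minimize $a'$ on $\mathcal S$.

*Case 1: $a'(F_0)>\eta$.* We have $\nu(\mathcal S)\le e^{-na'(F_0)+o(n)}$. The trace given by (R2) for $\hat F_0$ serves $F_0$. Its probability is at least
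$$|\mathcal F|^{-1}e^{-na'(\hat F_0)-o(n)}\ge e^{-na'(F_0)+n\zeta\eta-o(n)}.$$
This proves (10).

*Case 2: $a'(F_0)\le\eta$.* Let $t$ be a possible trace that serves no member of $\mathcal S$. By (R1), some $J'\in\mathcal J'_{p'}$ satisfies $g'(J')\le\bar g(t)+o(1)$. If $a'(J')\le\eta$, the values of $\ell'$ and $v'$ at $J'$ and $F_0$ differ by at most $2\varepsilon$. Then $t$ would serve $F_0$. So $a'(J')>\eta$.

Round $\hat J'$ to some $F\in\mathcal F$. Then $t$ serves $F$, so $F\notin\mathcal S$. Also $a'(F)\le\bar a(t)-\zeta\eta+o(1)$. Therefore
$$\Pr(t)\le e^{-n\zeta\eta+o(n)}\nu(F)\le e^{-n\zeta\eta+o(n)}(1-\nu(\mathcal S)).$$
Summing over the $e^{o(n)}$ such traces proves (10).

Condition (10) is Hall's condition. By the max-flow min-cut theorem, the trace can be coupled with a type $F\sim\nu$ so that it always serves $F$. After the last block, the sender draws a new $F$ from this coupling, given her trace.

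**Step 5: the noiseless message.** For each $n$-type $F\in\mathcal J'$, fix a set $\mathcal C_F$ of at most $e^{n\ell'(F)+o(n)}$ words of type $F_Y$, such that every word of type $F_X$ has joint type $F$ with some member. Such a set exists by random choice and a union bound: one uniform word of type $F_Y$ works for a given input with probability $e^{-n\ell'(F)-O(\log n)}$.

Let $\omega$ be a shared uniform permutation of the $n$ positions, not used so far. The sender chooses $y'$ uniformly among the words of $\omega\mathcal C_F$ that have joint type $F$ with $x'$. Given $F$, the law of $y'$ is invariant under all permutations that fix $x'$. It is therefore uniform over all words having joint type $F$ with $x'$. Since $F\sim\nu$, the word $y'$ has exactly the law $W'^n(\cdot\mid x')$.

Both parties know $\omega$ and the output blocks $y_1,\dots,y_k$. Say that $u$ is *consistent* with $t=(J_j)$ if $(\sigma_jx_{(J_j)_X},y_j)$ has joint type $J_j$ for every $j$. The fraction of $u\in\mathcal U$ consistent with $t$ is at most $e^{-n\bar\ell(t)+o(n)}$.

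Call $(t,F,u,y')$ *admissible* if $t$ serves $F$, $u$ is consistent with $t$, and $y'\in\omega\mathcal C_F$. Here $t$ ranges over all sequences of $k$-types in $\mathcal J$, and $F$ over all $n$-types in $\mathcal J'$. The number of admissible tuples is at most
$$\sum_{t\text{ serves }F}|\mathcal U|\,e^{-n\bar\ell(t)+n\ell'(F)+o(n)}\le|\mathcal U|\,e^{3\varepsilon n+o(n)}<|\mathcal U|\,2^m.$$
Both parties assign distinct messages to these tuples in an agreed order. The sender's own tuple is admissible. She sends its message, and the receiver outputs $(y',u)$. This proves (a).

**Step 6: property (b).** Fix $(y',u)$, and let the channel outputs have law $q^n$. The probability that $u$ is consistent with $t$ is at most $e^{-n\bar v(t)}$. If $y'$ has type $F_Y$, then
$$\Pr(y'\in\omega\mathcal C_F)\le e^{n\ell'(F)-nH(F_Y)+o(n)}=q'^n(y')\,e^{nv'(F)+o(n)}.$$
Otherwise this probability is zero. So a uniform message names an admissible tuple with output $(y',u)$ with probability at most
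$$\frac{q'^n(y')}{|\mathcal U|\,2^m}\sum_{t\text{ serves }F}e^{nv'(F)-n\bar v(t)+o(n)}\le\frac{q'^n(y')}{|\mathcal U|}.$$
On messages that name no tuple, let the receiver sample in proportion to the remaining mass of $q'^n\times\mathrm{Unif}(\mathcal U)$. This gives (b) and does not affect (a).

If the hypothesis holds only for $\tau=1$, delete the coordinate $v$ throughout and omit Step 6. ∎

## 5. Proofs of the main theorems

**Lemma 11.** Let $L$ satisfy (A1), (A2) and (A3′). If $f_P\ge f_{P'}$ on $\Theta$, then $\lambda(P)\ge\lambda(P')$.

*Proof.* Take the protocol of Proposition 10. A *history* consists of the shared variable and an initial segment of the outputs of $W$. Let the secret be a table with independent entries, independent of the shared variable. For each history with fewer than $n$ outputs, the table has an input of law $\pi$. For each complete history, it has a uniform message.

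Let the observation be everything the receiver sees when the sender follows the table. Call this pair $R$.

Given any history, the next table entry still has its original law. By (A3′),
$$\lambda(R)\le n\lambda(P)+\lambda(\mathrm{id}_{\mathcal U})+m\lambda(\mathsf{bit}),$$
where $\mathrm{id}_{\mathcal U}$ is the pair with $X=Y$ uniform on $\mathcal U$. For the same reason, the observation has the product law described in (b).

Apply the receiver's map to obtain $R'\preceq R$. By (b), $R'$ has the same observation marginal as $P'^n\otimes\mathrm{id}_{\mathcal U}$. Every deterministic strategy of the sender is a table of positive probability, and every randomized strategy is a mixture of these. By (a), every row of $P'^n\otimes\mathrm{id}_{\mathcal U}$ is therefore a convex combination of rows of $R'$. Property (M) gives
$$n\lambda(P')+\lambda(\mathrm{id}_{\mathcal U})\le\lambda(R')\le\lambda(R).$$
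Cancel $\lambda(\mathrm{id}_{\mathcal U})$, divide by $n$, and let $n\to\infty$ and then $\varepsilon\to0$. ∎

Let $P\oplus P'$ be the pair in which a fair coin selects $P$ or $P'$, and the coin is included in both the secret and the observation. For any $L$ satisfying (A1) and (A3), revealing the coin first gives
$$L(P\oplus P')\le L(\mathsf{bit})+\max\{L(P),L(P')\}.\tag{11}$$
We also have
$$\max(f_P,f_{P'})\le f_{P\oplus P'}\le\max(f_P,f_{P'})+\log2.\tag{12}$$
The upper bound is (11). For the lower bound, restrict (1) to one summand. Renormalizing $Q$ and $q$ on that summand only increases $Q^\tau q^{1-\tau}$.

### Proof of Theorem 2

Mutual information and every $\Lambda_\theta$ satisfy (A1), (A2) and (A3′). These three conditions are preserved by positive mixtures.

Conversely, let $L$ satisfy them. Proposition 9 gives $L=cI+\lambda$. Consider
$$\mathcal V=\{(f_P-f_{P'})/N:\ P,P'\text{ pairs},\ N\ge1\}\subseteq C(\Theta).$$
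By additivity, this is a vector space over $\mathbb Q$. Define
$$\Phi\big((f_P-f_{P'})/N\big)=(\lambda(P)-\lambda(P'))/N.$$
Lemma 11 and additivity show that $\Phi$ is well defined, $\mathbb Q$-linear, and nonnegative on nonnegative functions. Since $\mathcal V$ contains all rational multiples of the constant $\log2$,
$$|\Phi(f)|\le\|f\|_\infty\,\lambda(\mathsf{bit})/\log2.$$

The uniform closure $\overline{\mathcal V}$ is a real vector space. It contains the constants and separates points, by Lemma 5. Applying (12) to $P^N$ and $P'^N$, and dividing by $N$, shows that it contains $\max(f_P,f_{P'})$. Hence it is closed under absolute values. The lattice form of the Stone–Weierstrass theorem gives $\overline{\mathcal V}=C(\Theta)$.

Thus $\Phi$ extends uniquely to a positive linear functional on $C(\Theta)$. By the Riesz representation theorem, there is a unique finite positive measure $\mu$ with $\lambda(P)=\int f_P\,d\mu$ for all $P$.

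Finally, $f_{E_\delta P}=f_P$ for $\delta>0$, because the added row $q$ is a convex combination of the other rows. Also $I(E_\delta P)=\delta I(P)$. So in any representation of $L$, the integral must equal $\lambda$. This proves uniqueness of both $\mu$ and $c$. ∎

### Proof of Theorem 1

Sufficiency follows from Lemma 5 and the chain rule for $I$.

Conversely, let $L$ satisfy (A1), (A2) and (A3), and write it as in Theorem 2. If $\mu=0$, we are done. Suppose $c':=\mu(\Theta)>0$.

By Lemma 6, inequality (11) holds for $\lambda$. Apply it to $P^{iN}$ and $\mathsf{bit}^{jN}$, use (12), divide by $iN$, and let $N\to\infty$. With $r=(j/i)\log2$, this gives
$$\int\max(f_P,r)\,d\mu\le\max\Big\{\int f_P\,d\mu,\ rc'\Big\}.$$
By continuity, this holds for every $r\ge0$.

Take $r=\int f_P\,d\mu/c'$. Then $f_P$ is almost everywhere at most its mean, so it is constant on the support of $\mu$. The functions $f_P$ separate points, so this support is a single point $\theta$. Thus $L=cI+c'\Lambda_\theta$.

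It remains to show $c=0$. Apply (11) for $L$ to
$$P=\mathsf{bit}^n,\qquad P'=E_\delta(\mathsf{bit}^N),\qquad N=\lceil(c+c')n/c'\rceil.$$
We have $I(P\oplus P')\ge\frac n2\log2$ and $\Lambda_\theta(P\oplus P')\ge N\log2$. Letting $\delta\to0$ and dividing by $\log2$ gives
$$cn/2+c'N\le(c+c')+c'N.$$
This holds for every $n$, so $c=0$. ∎

### Proof of Corollary 3

1. Let $s\to0$ in (4). Independence of the prior forces $\int(1-\tau)\,d\mu=0$, so $\mu$ is supported on $\tau=1$. The integral is then independent of the prior, which forces $c=0$.

2. Exchanging $X$ and $Y$ in the pair of (5) gives $E_{1/2}\mathsf{bit}$, on which every $\Lambda_\theta$ equals $\log2$. The value in (5) is less than $\log2$ unless $\theta=(\infty,0)$. Symmetry therefore forces $\mu$ to be concentrated at that point.

3. As $\delta\to0$, the law $E_\delta P$ tends to an independent pair. Continuity gives $\lambda=0$.

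The statements under (A3) follow from Theorem 1 and the uniqueness in Theorem 2. ∎

### Proof of Theorem 4

*Converse.* Put a full-support prior on the input of the simulated channel. Given the receiver's past, the law of the next channel output given that input is a mixture of rows of $W$. So each use has conditional leakage $\Lambda_{\alpha,1}$ at most $C_\alpha(W)$. Each noiseless bit contributes at most $\log2$, and shared randomness contributes zero. By (A1), (A2) and (A3),
$$\lfloor rN\rfloor C_\alpha(W')\le NC_\alpha(W)+\varepsilon N\log2.$$
Let $N\to\infty$ and then $\varepsilon\to0$.

*Achievability.* Let $r$ be below the stated infimum. Choose positive integers $i,j$ with $j/i>r$ and $iC_\alpha(W)\ge jC_\alpha(W')$ for all $\alpha$. Apply the $\tau=1$ form of Proposition 10 to $W^i$ and $W'^j$, with uniform priors.

Run the protocol $K$ times with fresh randomness. In every run except the last, the sender does not transmit the $\mathcal U$-part of her noiseless message. She uses it as the auxiliary message $u$ of the next run. The receiver decodes the runs in reverse order, as in Ahlswede's feedback scheme [21].

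Property (a) holds for every $u$, so the simulated outputs are independent and have exactly the required laws. The scheme uses $W$ a total of $Kni$ times and simulates $Knj$ uses of $W'$. It sends $Km+\lceil\log_2|\mathcal U|\rceil$ noiseless bits. As $K\to\infty$, the number of noiseless bits per use of $W$ tends to $m/(ni)$, which can be made arbitrarily small. Since $j/i>r$, taking $K=\lfloor N/(ni)\rfloor$ handles every large $N$. ∎
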